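# Fronts in the quenched Swift–Hohenberg equation without a smallness assumption

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study solutions $u\in W^{4,\infty}_{\rm loc}(\mathbb R)$ of

$$(1+\partial_x^2)^2u-m(x)u+u^3=0. \tag{1}$$

The directional quench is $m(x)=\mu\,\mathrm{sgn}\,x$ with $\mu=\delta^2>0$. Up to $x\mapsto -x$, this is the equation of Monteiro and Yoshinaga [MY]. Where $m=\mu$, it reads

$$u''''+2u''+F'(u)=0,\qquad F(u)=\tfrac{1-\mu}{2}u^2+\tfrac14u^4, \tag{2}$$

and has a conserved *energy* $E$, defined by

$$\tfrac12u''^2-u'u'''-u'^2=G(u):=E+F(u). \tag{3}$$

A *roll* with wavenumber $k>0$ is a solution $p(kx)$ of (2) with $p$ even, $p(\theta+\pi)=-p(\theta)$, and $p'<0$ on $(0,\pi)$. It is *hyperbolic* if its two nontrivial Floquet multipliers lie off the unit circle. A *front* with wavenumber $k$ and phase $\gamma$ is a solution of (1) such that, for some roll and some $c>0$,

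$$u(x)\to0\quad(x\to-\infty),\qquad u(x)-p(kx+\gamma)=O(e^{-cx})\quad(x\to+\infty),$$

together with three derivatives.

### Known results

The main theorem of [MY] gives fronts of every phase for sufficiently small $\delta$, with $k^2-1=o(\delta)$. The sharpest result is due to Scheel and Weinburd [SW, Theorem 1.1]. For sufficiently small $\delta$ they obtain fronts of every phase, with
$$k=1+\tfrac{\delta^2}{16}\cos2\gamma+O(\delta^3).$$
This is still the result quoted in the recent paper [DEFS]. Both proofs are perturbative and give no explicit range of $\delta$. At finite $\delta$, I know only of numerical evidence [SW, GS]. For slowly varying ramps $m$, the review [GS, §4.1] reports that no rigorous existence proof is known, and the recent study [GKPR] is asymptotic and numerical.

### New results

Theorems 1 and 2 together show that **fronts exist for every $\delta>0$**.

**Theorem 1.** *Let $m=\delta^2\,\mathrm{sgn}\,x$ with $0<\delta\le1$. There is a compact connected set $\mathcal C=-\mathcal C\subset\mathbb R^2$ and a family of fronts $u_z$, indexed by $z=(u_z(0),u_z'(0))\in\mathcal C$ and continuous in $C^3_{\rm loc}$, with the following properties.*

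*(a) The wavenumber and phase are continuous on $\mathcal C$, and every phase $\gamma\in\mathbb R/2\pi\mathbb Z$ occurs.*

*(b) The limiting rolls are hyperbolic, and $-\frac12\delta^2\le k^2-1\le\frac78\delta^2$.*

*(c) The wavenumber is a strictly increasing function of $u_z(0)^2$. Its values fill a nondegenerate interval, whose lower endpoint is exactly the wavenumber of the unique roll with $E=0$.*

*(d) The extrema of $u_z$ in $x>0$ alternate in sign, and their moduli form a monotone sequence.*

**Theorem 2.** *Let $m=\delta^2\,\mathrm{sgn}\,x$ with $\delta>1$. Every $k$ in some nonempty open interval is the wavenumber of a front that converges to a hyperbolic roll and has property (d).*

The third theorem removes the assumption that $m$ is a step.

**Theorem 3.** *Let $0<\mu<3+\sqrt6$. Let $m\in L^\infty(\mathbb R)$ be bounded above by a negative constant near $-\infty$ and converge exponentially to $\mu$ at $+\infty$. Then (1) has a front. Its limiting roll is hyperbolic, depends only on $\mu$, and minimizes the mean of $\frac12(u''+u)^2-\frac\mu2u^2+\frac14u^4$ among all periodic functions.*

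For example, Theorem 3 covers $m=\mu\tanh(\varepsilon x)$ for every $\varepsilon>0$.

I do not claim that every phase occurs when $\delta>1$, that $\mathcal C$ is a graph over $\gamma$, or that the fronts are dynamically stable.

### Method and credit

We shoot from the quench and compare monotone pieces of solutions. The twist property and the variable $|u'|^{3/2}$ come from van den Berg and Vandervorst [BV], and the shooting is in the spirit of Peletier and Troy [PT]. Functions like $R$ and $Q$ below appear in [BFGK]. Energy matching at the quench is used in [MY]. Section 7 uses cut-and-paste ideas from Aubry–Mather theory and from [LM, MPT, MZ].

The main new ingredients are a hyperbolicity criterion for rolls (§3), its verification at finite amplitude (§4), and a two-dimensional shooting argument that yields all phases (§6).

## 2. Laps

Put
$$v=u''+u,\qquad R=u'^2-uu'',\qquad Q=R'=u'u''-uu'''.$$
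Along solutions of (1),
$$Q'=v^2-mu^2+u^4. \tag{4}$$
In particular, $Q'\ge-\mu^2/4$ for solutions of (2).

In §§2–5, $u$ is a nonconstant solution of (2), and we assume
$$G(u)>0\quad\text{for all }u\ne0. \tag{G}$$
A *lap* is a maximal interval on which $u'\neq0$. At a critical point, $u''^2=2G(u)$, so the point is nondegenerate if $u\ne0$. We call it *proper* if $uu''<0$, and then call $|u|$ its *amplitude*. Lemmas 1–3 hold for any even polynomial $F$.

**Lemma 1.** *(a) On a lap, $|u'|^{1/2}$ is concave. If $G(u)\ge\frac12\lambda^2u^2$ with $\lambda\ge0$, then laps have length at most $\pi\sqrt{2/(1+\lambda)}$, so rolls satisfy $k^2\ge(1+\lambda)/2$. In particular, every lap has length at most $\ell_0=\pi\sqrt2$. Both endpoints of a lap are critical points.*

*(b) Let solutions $u_j$ satisfying (G), possibly for different $F$, converge in $C^3_{\rm loc}$ to a nonconstant solution $u$. Then every critical point of $u$ is a limit of critical points of the $u_j$.*

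*Proof.* (a) By (3), the function $\psi=(u''-\lambda u)/u'$ satisfies
$$\psi'=-(1+\lambda)-\tfrac12\psi^2-\frac{G-\frac12\lambda^2u^2}{u'^2}.$$
Integrating $\psi'\le-(1+\lambda)-\frac12\psi^2$ gives the length bound. For $\lambda=0$ and $y=|u'|^{1/2}$, we get $y''/y=\frac12\psi'+\frac14\psi^2<0$. Hence $u'$ and $u$ are bounded on a lap, and by (2) the solution cannot blow up there.

(b) Otherwise $|u'|^{1/2}$ is concave near the critical point, as a limit of concave functions. It is nonnegative with an interior zero, so it vanishes identically there, and $u$ is constant. ∎

**Lemma 2 (comparison).** *Let $u_1,u_2$ be increasing laps with the same energy, and let $u_2$ end at a positive value. Assume that either*

*(i) they start at the same negative value, with $u_1'''>u_2'''$ there; or*

*(ii) they cross zero with the same slope, with $u_1''>u_2''$ there.*

*Then $u_1$ ends at a strictly larger value than $u_2$.*

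*Proof.* Regard $\rho=(u')^{3/2}$ as a function of $u$. By (3),
$$\rho_{uu}/\rho=-\tfrac32\big(\rho^{-4/3}+G\rho^{-8/3}\big),$$
which is strictly increasing in $\rho$. Thus $r=\rho_1/\rho_2$ satisfies $(\rho_2^2r_u)_u>0$ wherever $r>1$.

There is a point where $r>1$ and $r_u>0$. This is clear in case (ii). In case (i), let $t$ be the height above the starting value and $c>0$ the common initial value of $u''$. Then $r\to1$ as $t\downarrow0$, while
$$\frac{d}{du}(u_1'^2-u_2'^2)=2(u_1''-u_2'')\sim2(u_1'''-u_2''')\big|_{t=0}\sqrt{2t/c}>0.$$
So $r>1$ for small $t>0$, and such a point exists.

From that point on, $r$ increases as long as both laps continue. Hence $u_1$ cannot end first. Nor can the laps end at the same value $a>0$, for then $u_i'^2\sim2\sqrt{2G(a)}\,(a-u)$ would give $r\to1$. ∎

Comparing a lap with its odd reflection by (ii) gives the following fact.

**(Z)** Between consecutive proper critical points with amplitudes $a$ and $a'$, the value of $Q$ at the zero of $u$ has the sign of $a'-a$. If $a=a'$, then $u$ is odd about that zero.

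**Lemma 3.** *Suppose that the critical points $x_1<x_2<\cdots$ of $u$ beyond some point are proper, with amplitudes $a_n\to a\in(0,\infty)$. Then every limit of translates of $u$ at $+\infty$ is a translate of a roll with energy $E$ and amplitude $a$, and $Q(x_n)\to0$.*

*Proof.* The solution is bounded, so it is global to the right, and its derivatives are bounded by (2) and interpolation. A limit $U$ of $u(x_n+\cdot)$ is nonconstant because $G(a)>0$. By Lemma 1(b), all its critical points are proper with amplitude $a$. Lemma 2(i), applied to the two laps adjacent to a critical point, gives $U'''=0$ there. So $U$ is even about its critical points. By (Z), it is odd about its zeros. ∎

## 3. A hyperbolicity criterion

A dot denotes differentiation along a smooth family of solutions. If $h=\dot u$, then (3) gives $\dot E=\mathcal E[h]$, where
$$\mathcal E[h]=u''h''-u'h'''-u'''h'-2u'h'-F'(u)h.$$
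For any smooth $h$, put $\zeta=(h/u')'$ on a lap. Substitution, using (2) and (3), gives
$$\mathcal E[h]=-(u'^2\zeta')'+2N\zeta,\qquad N:=u'^2+2G(u). \tag{5}$$

**Lemma 4.** *Let an increasing lap end at a nondegenerate critical point $x_1$. Suppose $\mathcal E[h]=0$, and that $\zeta>0$ and $\zeta'\ge0$ at some point of the lap. Then $h(x_1)>0$.*

*Proof.* By (5), from that point on $\zeta>0$, and $u'^2\zeta'$ is nonnegative and strictly increasing. Since $u'^2\zeta\to-h(x_1)u''(x_1)$, we get $h(x_1)\ge0$. If $h(x_1)=0$, then $\zeta$ is smooth at $x_1$, so $u'^2\zeta'\to0$, a contradiction. ∎

**Symmetric laps.** For $s>0$, take the odd solution with
$$(u,u',u'',u''')(0)=(0,\,s,\,0,\,-s-E/s).$$
It has energy $E$. Let $\ell$ be its first positive critical point, and put $a=u(\ell)$. Write
$$\langle w\rangle=\frac1\ell\int_0^\ell w\,dx,\qquad M_j=\langle u^j\rangle,\qquad K=\langle u'^2\rangle .$$
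Since $(u')^{1/2}$ is even and concave, $u$ is concave on $[0,\ell]$. Hence
$$M_2\ge a^2/3,\qquad M_4\ge a^4/5. \tag{6}$$

Lemma 4 gives $\partial_sa>0$. Also $a\le s\ell_0$, and $a\sqrt{2G(a)}=R(\ell)\ge s^2-\mu^2\ell_0^2/8$ by (4). So $s\mapsto a$ is a diffeomorphism of $(0,\infty)$, and we can define the smooth function
$$D(E,a)=Q(\ell)=-au'''(\ell)=\int_0^\ell(v^2-\mu u^2+u^4)\,dx.$$
We often write $D(a)$. Its zeros correspond exactly to the rolls, with $k=\pi/(2\ell)$. By (6) and $M_4\ge M_2^2$,
$$D(a)>0\quad\text{if }a^2>3\mu. \tag{7}$$

Consider a proper critical point of any solution, with amplitude $a$. Change sign if necessary so that $u=-a$ there; then $Q=au'''$. Let $a_\pm$ be the values of $u$ at the next and previous critical points. The symmetric lap of amplitude $a$ starts with $Q=-D(a)$. So Lemma 2(i) and reflection give the *sign rule*
$$\mathrm{sgn}(a_\pm-a)=\mathrm{sgn}\big(D(a)\pm Q\big). \tag{S}$$
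If $a_+>0$, the next critical point is proper. Let $\Pi_E$ be the smooth map sending $(a,Q)$ to the corresponding pair at that point. Rolls correspond to fixed points $(a,0)$.

**Proposition 5.** *Suppose that a roll satisfies*
$$M_4>\Big\langle\frac{(E-u^4/4)^2}{N}\Big\rangle. \tag{H}$$
*Then $\partial_aD>0$ there, and $(a,0)$ is a hyperbolic fixed point of $\Pi_E$, so the roll is hyperbolic. Moreover, $dk/dE>0$ along the local branch of rolls.*

*Proof.* Take a family of symmetric laps through the roll, and put
$$h=\dot u,\qquad \tau=\dot a/a,\qquad \xi=(h-\tau u)/u',\qquad \zeta=\xi'.$$
Since $h(\ell)=\dot a$ and $h'(\ell)=-\dot\ell\,u''(\ell)$, the function $\xi$ is odd and smooth on $[-\ell,\ell]$, with $\xi(\ell)=-\dot\ell$. Let
$$f:=\mathcal E[u]=2G-uF'=2E-\tfrac12u^4.$$
By (5), $-(u'^2\zeta')'+2N\zeta=\dot E-\tau f$. Multiplying by $\zeta$ and integrating over $[0,\ell]$ gives
$$\int(u'^2\zeta'^2+2N\zeta^2)=-\dot E\dot\ell-\tau\int f\zeta. \tag{8}$$

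The operator $\partial^4+2\partial^2+F''(u)$ annihilates $h$ and sends $u$ to $2u^3$. Green's identity gives
$$2\int u^3h=-ah'''(\ell)-h'(\ell)\big(u''(\ell)+2a\big).$$
Since $u'''(\ell)=0$, we have $\dot D=-a\big(h'''(\ell)+u''''(\ell)\dot\ell\big)$. Using (2), then $u''(\ell)^2=2G(a)$, and finally $f'=-2u^3u'$, we obtain
$$\dot D=2\int u^3h-f(\ell)\dot\ell=2\tau\int u^4+\int f\zeta.$$
Together with (8), this yields
$$\tau\dot D-\dot E\dot\ell=\int_0^\ell\big(u'^2\zeta'^2+2N\zeta^2+2\tau f\zeta+2\tau^2u^4\big)\,dx. \tag{9}$$
Now $2N\zeta^2+2\tau f\zeta\ge-2\tau^2(E-u^4/4)^2/N$. By (H), the right side of (9) is therefore positive unless $\tau=0$ and $\zeta\equiv0$, in which case $\dot a=\dot E=0$.

Taking $\dot E=0$ gives $\partial_aD>0$. Taking $\dot D=0$ and $\dot E=1$ gives $\dot\ell<0$, that is, $dk/dE>0$.

Write $d\Pi_E=\begin{pmatrix}A&B\\C&A'\end{pmatrix}$ at $(a,0)$. Varying only $Q$ at the starting minimum $x_0$ gives $\zeta\sim c(x-x_0)$ with $c>0$, so $B>0$ by Lemma 4. By reversibility, $\mathrm{diag}(1,-1)\,d\Pi_E$ is an involution. Hence $A'=A$ and $\det d\Pi_E=1$. Differentiating $\Pi_E(a,-D(a))=(a,D(a))$ gives $A=1+B\,\partial_aD>1$. So the fixed point is hyperbolic. ∎

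Suppose that the limiting roll in Lemma 3 satisfies (H). By the stable manifold theorem, $(a_n,Q(x_n))$ converges exponentially, and so $x_{n+1}-x_n\to\pi/k$ exponentially. Hence $u-p(kx+\gamma)\to0$ exponentially, with three derivatives, where
$$e^{i\gamma}=\lim_{n\to\infty}\mathrm{sgn}(u(x_n))\,e^{-ikx_n}. \tag{10}$$

## 4. Verifying the criterion

For a roll, averaging (3) gives $\frac32\langle u''^2\rangle-K=E+\langle F\rangle$. The equation $D=0$ gives $\langle u''^2\rangle=2K+(\mu-1)M_2-M_4$. Therefore
$$4E+7M_4=8K+8(\mu-1)M_2. \tag{11}$$
Also $M_4\le\mu M_2$ because $D=0$, and $K\ge k^2M_2$ by Wirtinger's inequality.

On any symmetric lap define
$$\kappa=-v/u,\qquad g=\kappa^2+u^2-\mu.$$
Then $\kappa$ is smooth and even, and
$$u''=-(1+\kappa)u,\qquad Q=u^2\kappa',\qquad Q'=u^2g.$$
At a point where $\kappa'=0$, equation (3) becomes
$$E=\kappa R+\tfrac14u^4-\tfrac12gu^2. \tag{12}$$

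**Lemma 6.** *(a) If $D(E,a)\ge0$ and $E>a^4/4$, then $\kappa>0$ and $\kappa^2\ge\mu-a^2$ on $[0,\ell]$.*

*(b) If $\mu\le1$ and $D(\mu a^2,a)\ge0$, then $a^2>0.7\mu$.*

*Proof.* (a) We have $\kappa'(0)=0$ and $\kappa'(\ell)\ge0$, so $\kappa'=0$ at a minimum point of $\kappa$ on $[0,\ell]$. There $g\ge0$, since otherwise $(u^2\kappa')'=u^2g$ would make the point a strict local maximum. Concavity gives $R\ge0$, so (12) forces $\kappa>0$ there. The second claim follows from $g\ge0$.

(b) Suppose $a^2\le0.7\mu$. Then (a) applies. With $\kappa_1=\kappa(\ell)$, equation (3) at $\ell$ gives $(1+\kappa_1)^2=1+\mu+a^2/2$. Hence $2\kappa_1=\mu-\kappa_1^2+a^2/2\le\frac32a^2$. This gives the contradiction
$$\mu\le a^2+\kappa_1^2\le a^2+\tfrac9{16}a^4<\mu.\qquad∎$$

**Proposition 7.** *A roll satisfies (H) in each of the following cases.*

*(a) $0<\mu\le1$ and $0\le E\le\mu a^2$. In this case also $-\frac12\mu\le k^2-1\le\frac78\mu$.*

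*(b) $E=e^4/4$ with $e>0$, $\ e^2+1-\mu=\lambda^2$ with $0<\lambda\le1$, and*
$$\big[3e^2+2(1-\lambda)(1+2\lambda)\big]a^2>3e^4.$$

*Proof of (a).* Put $y=u^4/4$. First let $E\le a^4/4$. Then $E\le\frac54M_4$ by (6). Since $N\ge2(E+y)$, the right side of (H) is at most $\frac12\langle E+y\rangle\le\frac34M_4$.

Now let $E>a^4/4$, so that $\kappa>0$ by Lemma 6.

*Step 1: shape of the roll.* We claim that $\kappa$ is nonincreasing on $[0,\ell]$. Otherwise, since $Q(0)=Q(\ell)=0$, there is an interval $(x',x'')$ on which $Q>0$, with $Q(x')=Q(x'')=0$. Then $g(x')\ge0$. Both $\kappa$ and $u$ increase on the interval, so $g>0$ there. This contradicts $Q(x'')=0$.

Put $q=1+\kappa(\ell)>1$. The quotient $u'^2/(a^2-u^2)$ is the mean of $1+\kappa$, as a function of $u^2$, over $[u^2,a^2]$. So it is nonincreasing, and
$$q\le\frac{u'^2}{a^2-u^2}\le\min\Big\{1+\kappa,\ \frac{u'(0)^2}{a^2}\Big\}. \tag{13}$$
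Writing $u=a\sin\theta$, this quotient equals $\theta'^2$. Hence $\theta$ is concave, $\theta\ge\pi x/(2\ell)$, and $M_2\ge a^2/2$. In particular, $E\le2\mu M_2$.

*Step 2: moments.* Put $\bar\kappa=\langle\kappa u^2\rangle/M_2$ and $Y=M_4/M_2$. Then $K=(1+\bar\kappa)M_2$. By (11) and $E\le2\mu M_2$,
$$\bar\kappa\le\tfrac78Y.$$
By (13), $K\le u'(0)^2(1-M_2/a^2)\le u'(0)^2M_2/a^2$, so $u'(0)^2\ge(1+\bar\kappa)a^2$. Equation (12) at $x=0$ then gives
$$\kappa(0)=E/u'(0)^2\le\mu/(1+\bar\kappa).$$
Since $D=0$,
$$\mu-Y=\langle\kappa^2u^2\rangle/M_2\le\kappa(0)\bar\kappa\le\frac{\mu\bar\kappa}{1+\bar\kappa}.$$
Thus $Y(1+\frac78Y)\ge Y(1+\bar\kappa)\ge\mu$. If $Y\le\frac{16}{25}\mu$, the left side is at most $\frac{624}{625}\mu$. Hence
$$Y>\tfrac{16}{25}\mu,\qquad E\le2\mu M_2<\tfrac{25}8M_4. \tag{14}$$
Integration by parts and (13) give
$$\langle(1+\kappa)u^4\rangle=3\langle u^2u'^2\rangle\le3\langle(1+\kappa)u^2(a^2-u^2)\rangle.$$
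Therefore $4qM_4\le3a^2(1+\bar\kappa)M_2$, and
$$a^2\ge\tfrac43q\,\frac{Y}{1+\frac78Y}\ge\tfrac{64}{117}\mu q. \tag{15}$$

*Step 3: a pointwise bound.* Put $t=u^2/a^2\in[0,1]$. By (13) and (15),
$$\begin{aligned}
N-\tfrac{23}8(E-y)+\tfrac78E&=u'^2+(1-\mu)u^2+\tfrac{39}{32}u^4\\
&\ge a^2\Big[\mu q\big(1-t+\tfrac23t^2\big)+(1-\mu)\big(q(1-t)+t\big)\Big]\\
&\ge a^2\big[\tfrac58\mu q+1-\mu\big].
\end{aligned}$$
Equation (3) at $\ell$ gives $q^2\ge2E/a^2$. Since $E/a^2\le1$ and $5\sqrt2>7$, both $\frac58q$ and $1$ are at least $\frac78E/a^2$. Hence $N\ge\frac{23}8(E-y)>0$. By (14),
$$\Big\langle\frac{(E-y)^2}N\Big\rangle\le\tfrac8{23}\big(E-\tfrac14M_4\big)<M_4.$$
This proves (H).

In both cases $E\le2\mu M_2$, so (11) gives $k^2\le K/M_2\le1+\frac78\mu$. Lemma 1 with $\lambda=1-\mu$ gives $k^2\ge1-\mu/2$.

*Proof of (b).* Here $G=\frac14(u^2-e^2)^2+\frac12\lambda^2u^2$, so $(E-u^4/4)^2/N\le\frac18(e^2+u^2)^2$. It thus suffices to show $7M_4>e^4+2e^2M_2$. By (11) and $K\ge\frac12(1+\lambda)M_2$,
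$$7M_4-e^4-2e^2M_2\ge\big[6e^2+4(1-\lambda)(1+2\lambda)\big]M_2-2e^4.$$
This is positive by (6). ∎

## 5. Dynamics of the amplitudes

We work in one of two settings.

**(A)** $\mu\le1$, $E\ge0$, and $J_E=\{a>0:\mu a^2\ge E\}$.

**(B)** $\mu>1$, $b=\sqrt{\mu-1}$, $E\in I=(b^4/4,\ b^4/4+\varepsilon)$, and $J_E=[b,\infty)$. Here $\varepsilon>0$ is so small that Proposition 7(b) applies to all $a\ge b$, and
$$\sqrt{E/\mu}+\sqrt{2G(b)}<b. \tag{16}$$
This is possible: as $E\downarrow b^4/4$, we have $e\to b$, $\lambda\to0$, $G(b)\to0$ and $\sqrt{E/\mu}\to b^2/(2\sqrt\mu)<b$.

In both settings (G) holds, and every zero of $D(E,\cdot)$ in $J_E$ has positive derivative. So there is at most one such zero, $a_*(E)$. On $J_E$, the function $D$ is negative below it and positive above it. If there is no zero, then $D>0$ on $J_E$ by (7).

Write $x_1<x_2<\cdots$ for the positive critical points, $a_n=|u(x_n)|$ and $Q_n=Q(x_n)$. Call $u$ *admissible* if all $x_n$ are proper and all $a_n\in J_E$. Finite-time blow-up is allowed. Induction with (S) gives two rules.

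**(R1)** Suppose $x_n$ is proper, $a_n\in J_E$, $D(a_n)\ge0$ and $Q_n\ge0$. Then all later critical points are proper, and $a_n\le a_{n+1}\le\cdots$. If $D(a_n)+Q_n>0$, the amplitudes increase strictly to $\infty$, since by Lemma 3 a finite limit would be a zero of $D$.

**(R2)** If $u$ is admissible, $D(a_n)\le0$ and $Q_n\le0$, then $a_n\ge a_{n+1}\ge\cdots$.

By (S), the condition on $Q_n$ may be replaced by $a_{n-1}\le a_n$ in (R1), and by $a_{n-1}\ge a_n$ in (R2).

**Lemma 8.** *Let $u$ be admissible, with $\inf a_n>0$ and $a_n\not\to\infty$. Then $a_*(E)$ exists, $a_n\to a_*(E)$ monotonically, and $u$ converges exponentially to a translate of the corresponding hyperbolic roll.*

*Proof.* If $a_{n-1}>a_n\le a_{n+1}$, then $D(a_n)>0$ by (S). So $D(a_{n+1})>0$, and (R1) gives $a_j\to\infty$, which is excluded.

If $a_{n-1}<a_n\ge a_{n+1}$, then similarly $D(a_{n+1})<0$. By (R2), the amplitudes decrease to a positive limit at which $D<0$. This contradicts Lemma 3.

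If $a_{n-1}=a_n$, the same two arguments force $D(a_n)=0$. Then $Q_n=0$ by (S), and the sequence is constant.

Hence the sequence is monotone and bounded. Apply Lemma 3 and Propositions 5 and 7. ∎

**Lemma 9.** *Fix $\mu\le1$ and work in setting (A).*

*(a) No admissible solution with nondecreasing amplitudes has sufficiently small Cauchy data at $0$.*

*(b) There is $a_\flat>0$, independent of $E$, such that $D(E,a)<0$ whenever $a\in J_E$ and $a\le a_\flat$.*

*(c) If $u$ is admissible and $a_n\to\infty$, then $a_n\ge\min(a_1,a_\flat)$ for all $n$. If also $a_1\le a_\flat$, the sequence is increasing.*

*Proof.* (a) Suppose such solutions $u_j$ have Cauchy data of norm $\varepsilon_j\to0$. A subsequence of $u_j/\varepsilon_j$ converges locally to a nonzero solution $U$ of $(1+\partial^2)^2U=\mu U$. Its energy for this linear equation is $E_\infty=\lim E_j/\varepsilon_j^2\ge0$.

By Lemma 1(a), each $u_j$, and hence $U$, has a zero in every closed interval of length $3\ell_0$ in its domain in $x\ge0$. So $U$ is nonconstant. It is also bounded, since the term linear in $x$ that is possible for $\mu=1$ must be absent. Condition (G) holds for the linear equation. This is clear for $\mu<1$. For $\mu=1$ we have $U=c_0+c\cos(\sqrt2x+\phi)$, and $E_\infty=2c^2>0$.

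Choose a positive critical point at which $U\neq0$. By Lemma 1(b), all later critical points are proper, with nondecreasing amplitudes at least $\sqrt{E_\infty/\mu}$. Lemma 3 produces a roll of the linear equation with $0\le E_\infty\le\mu a^2$.

This roll has $k^2\ge\frac12$ by Lemma 1. Each frequency $jk$ present in it satisfies $(1-j^2k^2)^2=\mu\le1$ with $j$ odd, so $j=1$. Thus it is $a\cos kx$ with $k^2=1\pm\sqrt\mu$. Then $E_\infty/a^2=k^2(k^2-1)$ is either negative or equal to $\mu+\sqrt\mu$, a contradiction.

(b) Suppose $D(E,a)\ge0$ with $a\in J_E$. By (R1), the solution with Cauchy data $(-a,0,\sqrt{2G(a)},0)$ is admissible with nondecreasing amplitudes. These data are $O(a)$ as $a\to0$, so (a) bounds $a$ from below.

(c) If $a_{n+1}\le a_n$, then $D(a_{n+1})>0$ by (R2), so $a_{n+1}>a_\flat$. Moreover $D(a_n)>0$, so (S) gives $a_{n-1}>a_n$ when $n\ge2$. Inductively, $a_1\ge a_{n+1}>a_\flat$. Both claims follow. ∎

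In both settings, $a_*(E)$ lies between a positive constant and $\sqrt{3\mu}$. By uniqueness, it is continuous on the set of energies where it exists. It therefore agrees locally with the branch of Proposition 5, and $k$ is strictly increasing on any interval of such energies.

## 6. Proofs of Theorems 1 and 2

### The stable half-line

Let $m=\mu\,\mathrm{sgn}\,x$. For $z=(\alpha,\beta)$, the coercive, strictly convex functional
$$\int_{-\infty}^0\big(\tfrac12v^2+\tfrac\mu2u^2+\tfrac14u^4\big)\,dx$$
has a unique critical point $u_z\in H^2(-\infty,0)$ with $(u,u')(0)=z$, namely its minimizer. It lies in $H^4$, so it tends to zero at $-\infty$ with three derivatives. Locally uniform $H^4$ bounds and uniqueness show that its Cauchy data at $0$ are continuous in $z$. Also $u_{-z}=-u_z$.

Continue $u_z$ to $x>0$ by (2). The energy of the equation on the left is zero, so on the right
$$E=\mu\alpha^2. \tag{17}$$
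For $z\ne0$, (4) gives $Q>0$ and $R>0$ on $(-\infty,0]$.

Let $\sigma,\omega>0$ satisfy $(\sigma+i\omega)^2=-1+i\sqrt\mu$. Then $2\sigma\omega=\sqrt\mu$ and $\omega^2=\frac12(1+\sqrt{1+\mu})$. With data $z$, the quadratic functional $\int_{-\infty}^0(v^2+\mu u^2)$ is minimized by the solution of $u''-2\sigma u'+(\sigma^2+\omega^2)u=0$. Evaluating $Q(0)$ for that solution gives the minimum. Hence, for $u_z$,
$$Q(0)\ge2\sigma(\beta-\sigma\alpha)^2+\sqrt\mu\,\omega\alpha^2. \tag{18}$$

**Lemma 10.** *In either setting, if $\alpha$ stays bounded and $|\beta|$ is large enough, then $u_z$ is admissible, and $\max(|\alpha|,\sqrt{3\mu})<a_1<a_2<\cdots\to\infty$.*

*Proof.* Since $x_1\le\ell_0$ and $Q'\ge-\mu^2/4$, (18) gives $Q>0$ on $(-\infty,x_1]$. So $R$ increases there. At a maximum point of $|u'|$ on this half-line, $R=u'^2\ge\beta^2$. Hence $x_1$ is proper, and $a_1\sqrt{2G(a_1)}=R(x_1)\ge\beta^2$. Thus $a_1$ is large, and (7) and (R1) apply. ∎

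### Proof of Theorem 1

Define the symmetric set
$$\mathcal O=\{z\ne0:\ u_z\text{ is admissible},\ a_n>|\alpha|\text{ for all }n,\ a_n\to\infty\}.$$
By (17), $J_E=\{a>0:a\ge|\alpha|\}$.

We use the following observation when $x_1$ is proper. If $u_z$ has no zero in $(0,x_1)$, then $a_1>|\alpha|$. If it has a zero there, then $\alpha\neq0$. Extend this lap backwards as a solution of (2). It starts at a proper critical point, whose amplitude $a_0$ satisfies $a_0\ge|\alpha|$.

*Step 1: $\mathcal O$ is open.* For $z\in\mathcal O$, choose $n$ with $a_n>\max(a_{n-1},\sqrt{3\mu})$. The first $n$ critical points and the strict inequalities persist under perturbation, and (R1) handles the later ones.

A new critical point can enter $x>0$ only if $\beta=0$. In that case $R(0)>0$ shows that $0$ is a nondegenerate maximum of $|u_z|$. So any entering critical point is proper, with amplitude larger than the perturbed $|\alpha|$.

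*Step 2: if $\alpha\ne0$ and $D(\mu\alpha^2,|\alpha|)\ge0$, then $z\in\mathcal O$.* By Lemma 6(b), $\alpha^2>0.7\mu$, so $E>0.7\mu^2$. Hence
$$G(u)\ge\tfrac12\big(1-\mu+2\sqrt E\big)u^2\ge\tfrac12(1+\mu/4)^2u^2.$$
Lemma 1 gives $x_1\le\pi/\sqrt{1+\mu/8}$. Also $\omega^2\ge1+\mu/8$. By (18), on $[0,x_1]$,
$$Q\ge\frac{\mu^{3/2}}{\sqrt{1+\mu/8}}\Big[0.7\big(1+\tfrac\mu8\big)-\tfrac\pi4\sqrt\mu\Big]>0,$$
because $1+\mu/8\ge\frac98\sqrt\mu$ and $0.7\cdot\frac98=0.7875>\pi/4$.

Thus $R(x_1)>0$, so $x_1$ is proper. The observation above and (Z) give $a_1>|\alpha|$. Then $D(a_1)>0$ and $Q_1>0$, so (R1) gives $z\in\mathcal O$.

*Step 3: $\mathcal O$ contains all large $z$ and no small $z$.* Large $z$ are covered by Step 2 and (7) if $\alpha^2>3\mu$, and by Lemma 10 otherwise. If $z\in\mathcal O$ were small, its Cauchy data would be small. So would $a_1$, since $x_1\le\ell_0$. Lemma 9(c) would then contradict Lemma 9(a).

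So $\partial\mathcal O$ is compact and does not contain $0$.

*Step 4: each $z\in\partial\mathcal O$ gives a front.* Let $z_j\in\mathcal O$ tend to $z$. Since $z\ne0$, the first amplitudes of the $u_{z_j}$ are bounded away from zero. By Lemma 9(c), so are all their amplitudes. By Lemma 1(b), $u_z$ is admissible with $\inf a_n>0$.

Suppose that $a_n=|\alpha|$ for some $n$. Then $a_{n\pm1}\ge a_n$, where for $n=1$ we use $a_0$ from the observation. By (S), $D(|\alpha|)\ge0$. Step 2 gives $z\in\mathcal O$, which is impossible because $\mathcal O$ is open.

Thus all $a_n>|\alpha|$. Since $z\notin\mathcal O$, we have $a_n\not\to\infty$. By Lemma 8, $u_z$ is a front with property (d). Propositions 5 and 7(a) give (b).

*Step 5: $k$ and $\gamma$ are continuous on $\partial\mathcal O$.* For $k$, this follows from the continuity of $a_*$. Fix $z\in\partial\mathcal O$. For nearby parameters, number the critical points starting from a fixed positive noncritical point of $u_z$. Then each $x_n$ and $a_n$ is continuous near $z$.

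The amplitudes converge monotonically to a continuous limit. So, given $\eta>0$, there are $n_0$ and a neighbourhood $V$ of $z$ in $\partial\mathcal O$ on which $|a_n-a_*|<\eta$ for all $n\ge n_0$.

By Lemma 2(i), the next amplitude is strictly increasing in $Q$. It is continuous near $(a_*,0)$, where it equals $a_*$. Hence $Q_n$ is also uniformly small for $n\ge n_0$, once $\eta$ and $V$ are small. These tails therefore lie on the local stable manifolds of the maps $\Pi_E$, and converge at a uniform exponential rate. So the limit (10) is uniform on $V$, and $\gamma$ is continuous.

*Step 6: all phases occur.* The set $\mathbb R^2\setminus\overline{\mathcal O}$ is a bounded, symmetric, open neighbourhood of $0$, with boundary contained in $\partial\mathcal O$. By the Borsuk–Ulam theorem, every odd continuous real function on $\partial\mathcal O$ has a zero.

It follows that some component $\mathcal C$ of $\partial\mathcal O$ is symmetric. Otherwise each component has a relatively open and closed neighbourhood $V$ disjoint from $-V$, and finitely many such sets $V_i$ cover $\partial\mathcal O$. Assign to $z$ the value $\pm1$ according as $z\in\pm V_i$, where $i$ is the first index with $z\in V_i\cup(-V_i)$. This function is odd, continuous and nowhere zero, a contradiction.

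Since $\gamma(-z)=\gamma(z)+\pi$, the set $\gamma(\mathcal C)$ is connected and invariant under a half turn. So it is the whole circle, which proves (a).

The odd functions $\alpha$ and $\beta$ each vanish somewhere on $\mathcal C$, but not simultaneously. Hence $E=\mu\alpha^2$ ranges over an interval $[0,E_1]$ with $E_1>0$, and $k$ is strictly increasing on it. The roll with $E=0$ is unique because $J_0=(0,\infty)$. This proves (c). ∎

### Proof of Theorem 2

Work in setting (B). Fix $E\in I$ and $\alpha=\sqrt{E/\mu}<b$. Let $\mathcal O_E$ be the set of $\beta>0$ for which $u_{(\alpha,\beta)}$ is admissible, all $a_n>b$, and $a_n\to\infty$.

This set is open, as in Step 1, and contains all large $\beta$ by Lemma 10. At $\beta=0$, the inequality $R(0)>0$ gives $u''(0)<0$. So for small $\beta>0$, the amplitude $a_1$ is close to $\alpha<b$. Hence $\beta_*=\inf\mathcal O_E$ is positive and does not lie in $\mathcal O_E$. By Lemma 1(b), $u=u_{(\alpha,\beta_*)}$ is admissible.

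Suppose that some $a_n=b$. Both laps of (2) adjacent to $x_n$ contain a point where $|u|=\alpha$. After a sign change and a reflection, we may assume that at $x_n$
$$u=b,\qquad u''=-c,\qquad u'''\ge0,\qquad\text{where }c=\sqrt{2G(b)}.$$
On the following lap, as long as $u\ge0$,
$$(u''+2u)''=u(b^2-u^2)\ge0,$$
so $u''+2u\ge2b-c$. Then $w=u-b+c/2$ satisfies $w''+2w\ge0$ and $w'\le0$. Hence $w'^2+2w^2$ is nonincreasing, and $|w|\le c/2$. By (16), $u\ge b-c>\alpha$ on the entire lap, a contradiction.

So all $a_n>b$, and therefore $a_n\not\to\infty$. Lemma 8 gives a front with the stated properties. Its wavenumber is continuous and strictly increasing in $E\in I$. ∎

## 7. Proof of Theorem 3

Put $\mathcal L_m=\frac12v^2-\frac m2u^2+\frac14u^4$. Let $-E_*$ be the infimum of the mean of $\mathcal L_\mu$ over all periodic $H^2_{\rm loc}$ functions. The pointwise bound $\mathcal L_\mu\ge-\mu^2/4$ and the test function $\sqrt{4\mu/3}\cos x$ give
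$$\mu^2/4\ \ge\ E_*\ \ge\ \mu^2/6\ >\ \tfrac14(\mu-1)_+^2=-\min F. \tag{19}$$
The strict inequality uses $\mu<3+\sqrt6$.

Call $\int(\mathcal L_\mu+E_*)\,dx$ the *action*. A bounded entire solution $U$ of (2) is *minimal* if each restriction $U|_{[s,t]}$ minimizes the action among $H^2$ functions $w$, on intervals of any length, for which $(w,w')$ runs from $(U,U')(s)$ to $\pm(U,U')(t)$. Limits of translates of a minimal solution are minimal, since small changes of end data cost little action.

**Lemma 11.** *Every minimal solution is a translate of one and the same roll. This roll satisfies (H) and has zero action per period.*

*Proof.* Let $U$ be minimal. With end data fixed, the first variation of the action with respect to the length is $E_*-E$. So $E=E_*$, and $G>0$ everywhere by (19). In particular $U$ is nonconstant, and its critical points are nondegenerate.

*No crossings.* Suppose $(U,U')(t)=\pm(U,U')(s)$ with $s<t$. The piece $U|_{[s,t]}$ extends to a periodic function, so its action is nonnegative. Delete it from $U|_{[s-1,t+1]}$, changing the sign of the last part if necessary. This gives a competitor. By minimality, the deleted action is zero and the competitor is a minimizer, hence solves (2). Thus $U(t+\cdot)=\pm U(s+\cdot)$.

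*Periodic functions of zero action change sign.* Suppose $w\ge0$ is periodic, and let brackets denote means over a period. Then $\langle(w''+w)^2\rangle\ge\langle w\rangle^2$ and $\langle w^2\rangle\le\langle w\rangle^{2/3}\langle w^4\rangle^{1/3}$. The arithmetic–geometric mean inequality gives $\langle\mathcal L_\mu\rangle\ge-\mu^3/27$. This exceeds $-E_*$ if $\mu\le3$.

If $\mu\ge3$, put $b=\sqrt{\mu-1}$. Then $F(w)+b^4/4\ge\frac12(w-b)^2$, so
$$\langle\mathcal L_\mu\rangle\ge\tfrac12\langle(w''+w-b)^2\rangle-b^4/4>-E_*.$$

*All critical points of $U$ are proper.* View the laps as arcs in the $(U,U')$-plane. Suppose lap $n+1$ has strictly smaller range than lap $n$. Then lap $n+2$ starts inside the arc of lap $n$ and cannot meet it, so its range is smaller still. Thus the ranges are nested: they are nondecreasing up to some index, possibly $\pm\infty$, and decreasing afterwards.

Let $U_\pm$ be limits of translates of $U$ at $\pm\infty$. Each is minimal and has all its maxima at one height. By the no-crossing argument, it is periodic with zero action, so it changes sign. The range of each lap of $U$ contains the range of $U_+$ or of $U_-$. Hence all critical points of $U$ are proper.

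*Conclusion.* Up to sign, consecutive laps are arcs in the upper half-plane over $[-a_{n-1},a_n]$ and $[-a_n,a_{n+1}]$. If two such arcs meet, all amplitudes are equal, by the no-crossing property. Otherwise the intervals are always strictly nested, and $(a_n)_{n\in\mathbb Z}$ is strictly monotone. In either case $U_\pm$ are translates of rolls, by Lemma 3.

For these rolls, $D=0$ and zero action give $M_4=4E_*=:e^4$. So their amplitudes exceed $e$. By (19), $0<e^2+1-\mu\le1$. Proposition 7(b) therefore applies to every roll with energy $E_*$ and $a>e$. By Proposition 5, there is at most one such roll. The two limits of the monotone sequence $(a_n)$ thus agree, so it is constant. By (S), $U$ is a translate of that roll. ∎

We now construct the front.

*Uniform bounds.* For large $L$ put
$$\Phi(L)=E_*L+\min_{u\in H^2_0(-\infty,L)}\int_{-\infty}^L\mathcal L_m\,dx.$$
The minimum exists by the direct method. Test the equation of a minimizer with $\chi u$, where $\chi=\mathrm{sech}(\eta(x-x_0))$. This gives
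$$\int\chi(v^2-mu^2+u^4)=-\int v(2\chi'u'+\chi''u).$$
Integration by parts gives $\int\chi u'^2\le C\int\chi(u^2+v^2)$. For a fixed small $\eta$, it follows that $\int\chi(v^2+u^4)\le C$, uniformly in $x_0$ and $L$. So the minimizers are uniformly bounded in $W^{4,\infty}$. By (4) and the sign of $m$ near $-\infty$, they are also bounded in $H^2(-\infty,0)$. The same $W^{4,\infty}$ bound holds for minimizers of the mean of $\mathcal L_\mu$ with any prescribed period.

The function $\Phi$ is bounded. For the lower bound, cut a minimizer off on $[0,1]$ and extend its restriction to $[0,L]$ periodically. Then use the definition of $E_*$ and the integrability of $m-\mu$ on $(0,\infty)$. For the upper bound, take a fixed-period minimizer with mean at most $-E_*+1/L$. By averaging over translates, some window of length $L$ has action at most $1$. Cut it off at both ends.

*The limit.* Choose $L_j\to\infty$ with $\Phi(L_j)\to\liminf_{L\to\infty}\Phi(L)$. A subsequence of minimizers $u_j$ converges in $C^3_{\rm loc}$ to a bounded solution $u$ of (1). It lies in $H^4(-\infty,0)$, so it decays at $-\infty$.

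We claim that every limit $U=\lim u(y_i+\cdot)$ with $y_i\to\infty$ is minimal. Suppose that a competitor lowers the action of $U|_{[s,t]}$ by $\varepsilon>0$. Fix $i$ large. For all large $j$, insert this competitor in place of $u_j|_{[y_i+s,y_i+t]}$, with a small correction of its end data. Translate the remaining tail, and change its sign if necessary. The error caused by $m\neq\mu$ is at most $C\int_{y_i+s}^\infty|m-\mu|$, which is small. We obtain $\Phi(L_j')\le\Phi(L_j)-\varepsilon/2$ with $L_j'\to\infty$, contradicting the choice of $L_j$.

*Asymptotic phase.* By Lemma 11, $u$ approaches the orbit of a hyperbolic roll with energy $E_*$ and some amplitude $a$. Define $E(x)$ by (3). Then $E'=-(m-\mu)uu'$, so $E(x)\to E_*$ exponentially. The points $X_n=(a_n,Q_n)$ therefore satisfy
$$X_n\to(a,0),\qquad X_{n+1}=\Pi_{E_*}(X_n)+O(\vartheta^n)\quad\text{for some }\vartheta<1.$$
Thus $Y_n=X_n-(a,0)$ is a bounded solution of $Y_{n+1}=(d\Pi_{E_*}+o(1))Y_n+O(\vartheta^n)$. Since $d\Pi_{E_*}$ is hyperbolic, this system has an exponential dichotomy for large $n$, and $Y_n\to0$ exponentially. As in (10), $u$ has an asymptotic phase and is a front. Its roll has zero action, so it minimizes the mean of $\mathcal L_\mu$. ∎
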